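\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{K\"ahler criteria below the maximal K\"ahler rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiose proved that a compact complex $n$-fold with a Hermitian metric $h$ such that $i\partial\bar\partial h=0$ and $\partial h\wedge\bar\partial h=0$ is K\"ahler if it has a nef class $\alpha$ with $\int\alpha^n>0$. We show that either of two weaker conditions suffices: that $\alpha^{n-1}$ be non-zero in de Rham cohomology, or that $\int\alpha^{n-2}\wedge\beta^2>0$ for some real $(1,1)$-class $\beta$, with no positivity imposed on $\beta$. Both exponents are optimal. We also lower the exponent from $n$ to $n-1$ in the criteria of Guedj--Lu and Boucksom--Guedj--Lu for the Fujiki class $\CC$.
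\end{abstract}

\maketitle

\section*{Introduction}

In his study of the K\"ahler rank \cite{Ch2}, Chiose considered compact complex $n$-folds $X$ with a Hermitian metric $h$ such that
\begin{equation}\label{GL}
i\partial\bar\partial h=0,\qquad \partial h\wedge\bar\partial h=0 .
\end{equation}
He proved that such a manifold is K\"ahler as soon as it has a nef class $\{\alpha\}$ with $\int_X\alpha^n>0$. Demailly and P\u aun \cite{DP} conjecture that this last condition alone puts $X$ in the Fujiki class $\CC$.

Later work relaxed the assumption on the metric. For threefolds $i\partial\bar\partial h=0$ is enough \cite{Ch2,Ng}. Guedj and Lu \cite{GL} proved the conjecture for manifolds with the {\it bounded mass property}, which follows from \eqref{GL}. Under the same property, Boucksom, Guedj and Lu \cite{BGL} replaced the nef class by a closed positive current $T$ with $\int_X\langle T^n\rangle>0$. All these criteria involve the $n$-th power of a positive class. In this paper we lower the exponent.

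\begin{thm}\label{main}
Let $X$ be a compact complex manifold of dimension $n\geq2$ with a Hermitian metric satisfying \eqref{GL}, and let $\{\alpha\}\in H^{1,1}_{BC}(X,\R)$ be nef. Assume one of the following:
\begin{itemize}
\item[(a)] the class of $\alpha^{n-1}$ in $H^{2n-2}(X,\R)$ is not zero;
\item[(b)] $\int_X\alpha^{n-2}\wedge\beta^2>0$ for some $\{\beta\}\in H^{1,1}_{BC}(X,\R)$.
\end{itemize}
Then $X$ is K\"ahler.
\end{thm}

The condition $\int_X\alpha^n>0$ implies both (a) and (b). Examples \ref{hopf} and \ref{blow} show that the exponents $n-1$ and $n-2$ cannot be lowered. When $n=2$, the theorem reduces to known facts about non-K\"ahler surfaces \cite{HL,Bu,La}.

Part (a) comes from a more general result, in which \eqref{GL} is not assumed. With $n$ in place of $n-1$, it is the statement of \cite{GL} and \cite{BGL}.

\begin{thm}\label{bm}
Let $X$ be a compact complex manifold of dimension $n\geq 2$ with the bounded mass property. Assume that $X$ has either a nef class $\{\alpha\}$ such that $\alpha^{n-1}$ is not $d$-exact, or a closed positive $(1,1)$-current $T$ such that $\langle T^{n-1}\rangle$ is not $d$-exact. Then $X$ is in the class $\CC$. If $X$ also has an $i\partial\bar\partial$-closed Hermitian metric, then $X$ is K\"ahler.
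\end{thm}

The proofs use Morse-type inequalities, in the line of \cite{Ch2,Xi,Po,KT}. For Theorem \ref{bm} we perturb $\alpha$ by a closed $2$-form which need not have type $(1,1)$. This produces a taming symplectic form on a modification of $X$, and we conclude with the solution of the Streets--Tian conjecture in the recent preprint of Chen and Zheng \cite{CZ}. Part (b) does not depend on \cite{CZ}. For it we transfer Tosatti's sharp Morse inequality \cite{To} to non-closed forms, and then integrate it along a segment.

We do not remove the bounded mass property, which fails on some manifolds \cite{XZ}. Without it, Theorem \ref{bm} would contain the full conjecture of Demailly and P\u aun, and that conjecture is not settled here.

\section{Definitions and examples}

Manifolds are connected. We write $d^c=\frac i2(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$, and $\theta_u=\theta+dd^cu$. Let $h$ be a Hermitian metric on $X$. A smooth real $(1,1)$-form $\theta$, closed or not, is {\it pseudoeffective} if $\theta_\psi\geq0$ for some distribution $\psi$. A class $\{\alpha\}$ is {\it nef} if for each $\delta>0$ there is a smooth $v$ with $\alpha_v\geq-\delta h$. The class $\CC$ consists of the manifolds which have a K\"ahler modification. By \cite[Theorem 2.2]{Ch1}, a manifold in $\CC$ with a $dd^c$-closed Hermitian metric is K\"ahler. So in both theorems it is enough to prove that $X\in\CC$.

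\begin{defn}[\cite{GL,BGL}]
$X$ has the {\it bounded mass property} if the integrals $\int_Xh_\phi^n$, for $\phi$ smooth with $h_\phi>0$, are bounded above.
\end{defn}

This does not depend on $h$. It holds under \eqref{GL}, since then $\int_X h_\phi^n=\int_X h^n$. It also holds on every threefold with a $dd^c$-closed metric \cite[Theorem B]{AGL}.

\begin{remark}\label{mass}
Let $\phi$ be of class $C^{1,1}$, with $dd^c\phi\geq-ch$. Mollifying in charts and patching, we get smooth functions which converge to $\phi$ in $C^1$, whose Hessians converge boundedly almost everywhere, and which satisfy the same inequality with $c+o(1)$. Hence Stokes' formula may be used with $C^{1,1}$ potentials. Moreover, under the bounded mass property, any two such functions satisfy
\begin{equation}\label{mixed}
\int_X(ch+dd^c\phi_1)\wedge(ch+dd^c\phi_2)^{n-1}\leq\int_X\big(2ch+dd^c(\phi_1+\phi_2)\big)^n\leq Cc^n ,
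\end{equation}
where $C$ depends only on $(X,h)$.
\end{remark}

If $\theta_\varphi\geq0$, the {\it non-pluripolar product} $\langle\theta_\varphi^k\rangle$ is the increasing limit, as $L\to\infty$, of the currents
$${\bf 1}_{\{\varphi>-L\}}\big(\theta+dd^c\max(\varphi,-L)\big)^k .$$
Under the bounded mass property it has finite mass \cite{BGL}. It does not charge $\{\varphi=-\infty\}$.

\begin{ex}
Let $X\to B$ be a holomorphic map onto a compact K\"ahler manifold, and let $\alpha$ be the pull-back of a K\"ahler form. If $\dim B<n$, then $\alpha^n=0$. If $\dim B=n-1$, condition (a) says that the general fibre is not homologous to zero. For elliptic fibrations, criteria of this kind go back to Miyaoka \cite{Mi} and Nakayama \cite{Na}. If $\dim B=n-2$, condition (b) says that some $(1,1)$-class of $X$ has positive square on the general fibre.
\end{ex}

\begin{ex}\label{hopf}
Let $S=({\mathbb C}^2\setminus\{0\})/\langle z\mapsto 2z\rangle$, with a $dd^c$-closed metric $h_S$, and let $H$ denote the Fubini--Study form of a projective space. The manifold $X=S\times\PP^{n-2}$ is not K\"ahler, and $h=h_S+H$ satisfies \eqref{GL}. The class of $H$ is nef and $H^{n-2}$ is not exact, so the exponent in (a) is optimal.

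Now let $\alpha$ be the sum of $H$ and the pull-back of a K\"ahler form by $S\to\PP^1$. Then $\int_X\alpha^{n-1}\wedge h>0$, so $\alpha^{n-1}$ is not $dd^c$-exact. Thus de Rham cohomology cannot be replaced by Bott--Chern cohomology in (a).
\end{ex}

\begin{ex}\label{blow}
Condition \eqref{GL} passes to blow-ups of points and to products with K\"ahler manifolds, because the new metric can be taken to be the pull-back of the old one plus a closed form. Let $S'$ and $Z$ be the blow-ups of a point in $S$ and in $S\times\PP^1$, and let $E$ denote the exceptional class.

On $S'\times\PP^{n-2}$ we have $\int H^{n-2}\wedge E^2=-1$, so the sign in (b) matters. On $Z\times\PP^{n-3}$, for $n\geq3$, we have $\int H^{n-3}\wedge E^3=1$, so $n-3$ nef factors are not enough.
\end{ex}

\begin{remark}
Let $X$ be non-K\"ahler, with a metric satisfying \eqref{GL}. By \cite{Ch2} its K\"ahler rank is at most $n-1$: every closed semipositive $(1,1)$-form $\alpha$ has $\alpha^n=0$. Theorem \ref{main} adds that $\alpha^{n-1}$ is exact. For $n=2$ compare \cite[Proposition 37]{HL}.
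\end{remark}

\section{Classes whose $(n-1)$-st power is not exact}

In this section we prove Theorem \ref{bm}, and with it part (a) of Theorem \ref{main}.

\subsection{Preliminaries}
Here $(X,h)$ is any compact Hermitian manifold. A {\it Gauduchon form} is a smooth, strictly positive, $dd^c$-closed $(n-1,n-1)$-form $G$. Such forms exist \cite{Ga}. The operator $f\mapsto dd^cf\wedge G$ is elliptic of index zero and its kernel consists of the constants. So its image is the space of top-degree forms with integral zero.

We need Lamari's lemma \cite[Lemme 3.3]{La} for currents, and we recall the argument.

\begin{lem}\label{lamari}
If a real $(1,1)$-current $\Theta$ satisfies $\int_X\Theta\wedge G\geq0$ for all Gauduchon forms $G$, then $\Theta+dd^c\psi\geq0$ for some distribution $\psi$.
\end{lem}

\begin{proof}
The space of real $dd^c$-closed $(n-1,n-1)$-forms contains a strictly positive form, and $\Theta$ is non-negative on its semipositive elements. By the M.~Riesz extension theorem, there is a positive current $T$ which agrees with $\Theta$ on this space. The map $dd^c$ sends $(n-1,n-1)$-forms onto the top-degree forms of integral zero, with a continuous right inverse. So $T-\Theta$ factors continuously through $dd^c$, that is, $T-\Theta=dd^c\psi$.
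\end{proof}

We shall use the following three results.

\smallskip
\noindent{\bf (E)} (\cite{ChZh}; see also \cite{KT,GL}.) Let $A$ be a smooth real $(1,1)$-form with $A_v>0$ for some smooth $v$, and let $F$ be a smooth function. The largest quasi-psh function $u\leq F$ with $A_u\geq0$ is of class $C^{1,1}$. Almost everywhere, $A_u^n=0$ on $\{u<F\}$ and $A_u=A_F$ on $\{u=F\}$.

\smallskip
\noindent{\bf (R)} (\cite[\S3]{DP}, \cite[\S2]{Bo}.) Let $\theta$ be a smooth real $(1,1)$-form and let $dd^c\psi\geq-\theta$. There are functions $\psi_j$ with analytic singularities such that $dd^c\psi_j\geq-\theta-\delta_jh$, with $\delta_j\to0$. One can require either that $\psi_j$ decrease to $\psi$, or that the absolutely continuous parts $(dd^c\psi_j)_{ac}$ converge to $(dd^c\psi)_{ac}$ almost everywhere. After finitely many blow-ups with smooth centres, the pull-back of $dd^c\psi_j$ is the sum of an effective real divisor and a smooth form.

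\smallskip
\noindent{\bf (S)} (\cite{CZ}; for threefolds see \cite{RT}.) A compact complex manifold which has a closed real $2$-form with positive definite $(1,1)$-part is K\"ahler.

\begin{lem}\label{fujita}
Let $\theta$ be a smooth real $(1,1)$-form, $T=\theta_\psi\geq0$ and $\delta>0$. There are a smooth modification $\pi:Y\to X$, an effective real divisor $N$ on $Y$, and a smooth form $\sigma$ in the Bott--Chern class of $N$, such that
$$P=\pi^*(\theta+\delta h)-\sigma$$
is a Hermitian metric and $\int_YP^n\geq\int_XT_{ac}^n-\delta$. If $\int_XT_{ac}^n=\infty$, then $\int_Y P^n$ can be made arbitrarily large.
\end{lem}

\begin{proof}
Use the second option in (R), and put $T_j=\theta+\delta h+dd^c\psi_j$. For large $j$ we have $T_j\geq\frac\delta2h$, and by Fatou's lemma $\liminf\int (T_j)_{ac}^n\geq\int T_{ac}^n$. Fix a large $j$ and resolve its singularities. Then $\pi^*T_j=P_0+[N_0]$, where $P_0\geq\frac\delta2\pi^*h$ is smooth and $\int P_0^n=\int(T_j)_{ac}^n$.

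There is an effective exceptional real divisor $E$ whose class contains a smooth form $\sigma_E$ with $\pi^*h-t\sigma_E>0$ for all small $t>0$ \cite[\S3]{DP}. Take $P=P_0-t\sigma_E$ and $N=N_0+tE$, with $t$ small.
\end{proof}

\begin{lem}\label{test}
Suppose that $X\notin\CC$. Let $\Xi$ be a closed real $2$-form and $\delta>0$. There is a smooth $f\leq0$ such that, at every point, the smallest eigenvalue of $\Xi^{1,1}+dd^cf$ with respect to $h$ is less than $\delta$.
\end{lem}

\begin{proof}
Put $\theta=\Xi^{1,1}-\delta h$. If $\theta$ were pseudoeffective, Lemma \ref{fujita} would give a closed form $\pi^*\Xi-\sigma$ on $Y$ with $(1,1)$-part $P>0$. Then $Y$ would be K\"ahler by (S), contrary to $X\notin\CC$. So by Lemma \ref{lamari} there is a Gauduchon form $G$ with $\int\theta\wedge G<0$. We can then solve $\theta_f\wedge G=c\,h\wedge G$ with a constant $c<0$. It follows that $\theta_f$ has a negative eigenvalue everywhere.
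\end{proof}

\begin{remark}\label{noCZ}
If $\Xi$ has type $(1,1)$, then $P$ is itself a K\"ahler form, and (S) is not used.
\end{remark}

\subsection{The main estimate}
Assume that $X$ has the bounded mass property and that $X\notin\CC$. Fix a closed real $(1,1)$-form $\alpha$ and a closed real $2$-form $\beta$, and put $b=\beta^{1,1}$. Rescale $h$ so that $-h\leq\alpha\leq h$ and $-h\leq b\leq h$. The letter $C$ denotes constants depending only on $X,h,\alpha,\beta$.

Fix a smooth $\chi:\R\to[0,1]$ which equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Fix also a smooth convex function $m$ with $m(t)=0$ for $t\leq-1$ and $m(t)=t$ for $t\geq1$.

\begin{prop}\label{est}
For each $\e\in(0,1]$ there is a constant $C_\e$ with the following property. Let $M\geq C_\e$ and $L\geq1$. Let $v\leq0$ be a smooth function with $dd^cv\geq-2h$ on $X$ and $\alpha_v\geq-\e^2h$ on $\{v\geq-3L\}$. Then
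\begin{multline}\label{estimate}
n\e\int_X\chi(v/L)\,\alpha_v^{n-1}\wedge\beta\\
\leq C\e^2+\frac{Ce^{M/2}}{\sqrt L}+C_\e\int_{\{-2L\leq v\leq1-M\}}(3h+dd^cv)^n .
\end{multline}
\end{prop}

\begin{proof}
Let $f$ be given by Lemma \ref{test} for $\Xi=\alpha+\e\beta$ and $\delta=\e^2$. The constant $C_\e$ will depend on $f$, and we take $C_\e\geq\sup|f|+1$. Put
\begin{gather*}
\zeta=\chi(v/L),\qquad\rho=3\big(1-\chi(1+v/L)\big),\\
A=\alpha+\e(b+3h)+\rho h,\qquad F=f-m(f-v-M).
\end{gather*}
We have $\rho=0$ on $\{v\geq-2L\}$, which contains the support of $\zeta$, and $\rho=3$ on $\{v\leq-3L\}$. Hence $A_v>0$ on $X$. Also $A\leq8h$.

Let $u$ be the envelope of $F$ given by (E), and put $g=A_u\geq0$ and $w=u-v$. Since
$$v-M\leq\min(f,v+M)-1\leq F\leq v+M,$$
the function $v-M$ is a competitor in (E), and $|w|\leq M$. Let
$$\kappa=11h+dd^c(u+v).$$
As $dd^cu\geq-8h$, we have $\kappa\geq g+h$ and $\kappa\geq3h+dd^cv$. The forms $\alpha_u$, $\alpha_v$ and $\beta$ have norm at most $C$ with respect to $\kappa$. By \eqref{mixed}, $\int_X\kappa^n\leq C$.

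\smallskip
{\it A pointwise inequality.} On $\{v\geq-2L\}$ we have $\alpha_u=g-\e(b+3h)$. For reasons of type, $\alpha_u^{n-1}\wedge\beta=\alpha_u^{n-1}\wedge b$. When we expand in $\e$, the first order terms containing $b$ cancel, and we get
\begin{equation}\label{expand}
\alpha_u^n+n\e\,\alpha_u^{n-1}\wedge\beta\leq g^n-3n\e\,g^{n-1}\wedge h+C\e^2\kappa^n .
\end{equation}
Let $\lambda$ be the smallest eigenvalue of $g$ with respect to $h$, so that $g^n\leq n\lambda\,g^{n-1}\wedge h$. At almost every point of $\{v\geq-2L\}$ one of the following holds.
\begin{itemize}
\item $u<F$. Then $\lambda=0$.
\item $u=F$ and $v>1-M$. Then $F=f$ near the point, so $g=\alpha_f+\e b+3\e h$ and $\lambda\leq3\e+\e^2$.
\item $u=F$ and $v\leq1-M$. Since $dd^cF\leq(1-m')dd^cf+m'dd^cv$ with $0\leq m'\leq1$, and $3h+dd^cv\geq h$, we get $g^n\leq C_\e(3h+dd^cv)^n$.
\end{itemize}
In the first two cases the right side of \eqref{expand} is at most $C\e^2\kappa^n$. Therefore
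\begin{equation}\label{foru}
\int_X\zeta\,(\alpha_u^n+n\e\,\alpha_u^{n-1}\wedge\beta)\leq C\e^2+C_\e\int_{\{-2L\leq v\leq1-M\}}(3h+dd^cv)^n .
\end{equation}

{\it Passing from $u$ to $v$.} We can write
$$\alpha_u^n-\alpha_v^n+n\e(\alpha_u^{n-1}-\alpha_v^{n-1})\wedge\beta=dd^cw\wedge\Theta,$$
where $\Theta$ is a polynomial in $\alpha_u,\alpha_v,\beta$. It is closed, and $|\Theta|_\kappa\leq C$. By Stokes' formula and the Cauchy--Schwarz inequality,
\begin{multline}\label{CS}
\Big|\int_X\zeta\,dd^cw\wedge\Theta\Big|^2=\Big|\int_Xd\zeta\wedge d^cw\wedge\Theta\Big|^2\\
\leq C\int_Xd\zeta\wedge d^c\zeta\wedge\kappa^{n-1}\int_Xdw\wedge d^cw\wedge\kappa^{n-1}.
\end{multline}
Put $\phi_1=Le^{v/L}$ and $\phi_2=\log(e^u+e^v)$. Differentiating twice gives
\begin{align*}
2h+dd^c\phi_1&\geq L^{-1}e^{v/L}\,dv\wedge d^cv\geq C^{-1}L\,d\zeta\wedge d^c\zeta,\\
8h+dd^c\phi_2&\geq\frac{e^w}{(1+e^w)^2}\,dw\wedge d^cw\geq\tfrac14e^{-M}dw\wedge d^cw .
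\end{align*}
By \eqref{mixed}, the right side of \eqref{CS} is at most $Ce^M/L$. So \eqref{foru} holds with $v$ in place of $u$, up to an error $Ce^{M/2}/\sqrt L$. Finally, $\alpha_v+\e^2h\geq0$ on the support of $\zeta$, and hence $\alpha_v^n\geq-C\e^2\kappa^n$ there. This gives \eqref{estimate}.
\end{proof}

\subsection{The proof of Theorem \ref{bm}}\label{pfbm}
Suppose that $X\notin\CC$. By de Rham's theorem, it suffices to show that $\alpha^{n-1}$, respectively $\langle T^{n-1}\rangle$, pairs to zero with every closed real $2$-form $\beta$. As $\beta$ can be replaced by $-\beta$, we need only show that the pairing is $\leq0$.

Let $\{\alpha\}$ be nef. Given $\e$, choose a smooth $v\leq0$ with $\alpha_v\geq-\e^2h$, and choose $M\geq C_\e$ with $v>1-M$ on $X$. Letting $L\to\infty$ in \eqref{estimate} gives
$$n\e\int_X\alpha^{n-1}\wedge\beta\leq C\e^2.$$
Divide by $\e$ and let $\e\to0$.

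Now let $T=\alpha_\varphi\geq0$, with $\alpha$ smooth and closed and $\varphi\leq-1$. Let $\nu$ be the finite measure $\langle(3h+dd^c\varphi)^n\rangle$. Fix $\e$, $M$ and $L$. Take $\varphi_j$ decreasing to $\varphi$ as in (R). For large $j$ we have $\varphi_j\leq0$ and $\alpha_{\varphi_j}\geq-\e^2h$. The functions
$$v_j=m(\varphi_j+5L)-5L$$
are smooth, and $v_j=\varphi_j$ on $\{v_j>-4L\}$. They satisfy the assumptions of Proposition \ref{est}. They decrease to a bounded function $v$, which equals $\varphi$ on the plurifine open set $\{v>-4L\}=\{\varphi>-4L\}$.

By the convergence theorem of Bedford and Taylor \cite{BT},
$$\xi(v_j)(dd^cv_j)^k\longrightarrow\xi(v)(dd^cv)^k$$
for every $k$ and every smooth function $\xi$ on $\R$. We apply this with $\xi(t)=\chi(t/L)$. We also apply it with a function $0\leq\xi\leq1$ which equals $1$ on $[-2L,1-M]$ and is supported in $(-3L,2-M)$. By plurifine locality \cite{BT}, the limit of \eqref{estimate} gives
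$$n\e\int_X\chi(\varphi/L)\,\langle T^{n-1}\rangle\wedge\beta\leq C\e^2+\frac{Ce^{M/2}}{\sqrt L}+C_\e\,\nu(\{\varphi<2-M\}).$$
Let $L\to\infty$ and then $M\to\infty$. Since $\langle T^{n-1}\rangle$ and $\nu$ have finite mass and do not charge $\{\varphi=-\infty\}$, we obtain $n\e\int_X\langle T^{n-1}\rangle\wedge\beta\leq C\e^2$. We conclude as before. \qed

\section{The intersection form of a nef class}

In this section $h$ satisfies \eqref{GL}, and we prove part (b) of Theorem \ref{main}.

\subsection{Intersection numbers}
For a smooth modification $\pi:Y\to X$, let $W(Y)$ be the space of forms $\sigma+c\,\pi^*h$, where $\sigma$ is a smooth closed real $(1,1)$-form and $c\in\R$. Condition \eqref{GL} gives $dd^c(h^k)=0$ for all $k$. So every product of elements of $W(Y)$ is $dd^c$-closed, and the number
$$\theta_1\cdots\theta_n=\int_Y\theta_1\wedge\dots\wedge\theta_n,\qquad\theta_i\in W(Y),$$
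does not change when $dd^c$ of a $C^{1,1}$ function is added to any of the factors. We omit $\pi^*$ in such products. The usual proof of the Hodge index theorem now applies.

\begin{lem}\label{hodge}
Let $g,g_1,\dots,g_{n-2}\in W(Y)$ be Hermitian metrics and put $\Omega=g_1\wedge\dots\wedge g_{n-2}$. Then for all $x\in W(Y)$
$$(x\cdot g\cdot\Omega)^2\geq(x^2\cdot\Omega)(g^2\cdot\Omega).$$
\end{lem}

\begin{proof}
Choose $c$ with $(x-cg)\cdot g\cdot\Omega=0$. Since $g\wedge\Omega$ is a Gauduchon form, there is a smooth $f$ such that $y=x-cg+dd^cf$ satisfies $y\wedge g\wedge\Omega=0$ pointwise. Alexandrov's inequality for mixed discriminants gives $y^2\wedge\Omega\leq0$. Integrating, we get $(x-cg)^2\cdot\Omega\leq0$, which is the assertion.
\end{proof}

Let $P\in W(Y)$ and $A\in W(X)$ be Hermitian metrics, and put $a_k=P^k\cdot A^{n-1-k}\cdot h>0$. Apply the lemma to $P$, $\pi^*A+tP$ and $\pi^*h+tP$, and let $t\to0$. This gives $a_k^2\geq a_{k-1}a_{k+1}$ for $1\leq k\leq n-2$, and hence
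\begin{equation}\label{KhT}
a_{n-1}\leq a_0\,(a_1/a_0)^{n-1}.
\end{equation}

\subsection{A Morse inequality}
For closed forms on K\"ahler manifolds, the next result is due to Tosatti \cite{To}. We follow his separation argument, together with the trace equation as it is used in \cite[\S5]{LMMQ}.

\begin{prop}\label{morse}
Let $P,B\in W(Y)$, with $P>0$ and $B\geq0$, and assume that $V=P^n-nP^{n-1}\cdot B>0$. Then there is a positive current $T=P-B+dd^c\psi$ with $\int_YT_{ac}^n\geq V$.
\end{prop}

\begin{proof}
Put $\theta=P-B$. We first show that, for every smooth $f$,
\begin{equation}\label{index0}
\int_{\{\theta_f>0\}}\theta_f^n\geq V .
\end{equation}
Apply (E) to $P$ and $f$, and let $D=\{u=f\}$. Then $P_f\geq0$ almost everywhere on $D$, and
$$\int_DP_f^n=P^n,\qquad\int_DP_f^{n-1}\wedge B\leq\int_YP_u^{n-1}\wedge B=P^{n-1}\cdot B .$$
At a point where $P_f\geq0$ we have
$${\bf 1}_{\{\theta_f>0\}}\theta_f^n\geq P_f^n-nP_f^{n-1}\wedge B .$$
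Indeed, the right side is $\leq0$ unless $P_f>0$ and the eigenvalues $b_i\geq0$ of $B$ with respect to $P_f$ satisfy $\sum b_i<1$. In that case $\theta_f>0$ and $\prod(1-b_i)\geq1-\sum b_i$. Integration over $D$ gives \eqref{index0}.

Fix a smooth volume form $\mu$ of total mass $V$. Let ${\mathcal K}$ be the set of Hermitian metrics $\kappa$ on $Y$ with $\kappa^n\geq\mu$. It is convex, because $\det^{1/n}$ is concave. We claim that for each Gauduchon form $G$ there is $\kappa\in{\mathcal K}$ with
\begin{equation}\label{oneG}
\int_Y(\kappa-\theta)\wedge G\leq0 .
\end{equation}
Write $G=\gamma^{n-1}$ for a Hermitian metric $\gamma$, and let $\kappa$ be the metric conformal to $\gamma$ with $\kappa^n=\mu$. Solve $\theta_f\wedge G=c\,\kappa\wedge G$, where $c=\int\theta\wedge G/\int\kappa\wedge G$. The trace of $\theta_f$ with respect to $\kappa$ is $nc$. By \eqref{index0} the set $\{\theta_f>0\}$ is not empty, so $c>0$. On this set $\theta_f^n\leq c^n\mu$, by the inequality of arithmetic and geometric means. Hence $V\leq c^nV$ and $c\geq1$, which is \eqref{oneG}.

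Next let $G_1,\dots,G_k$ be Gauduchon forms and $\delta>0$. The convex set of vectors $\big(\int(\kappa-\theta)\wedge G_i\big)_i$, for $\kappa\in{\mathcal K}$, meets $(-\infty,\delta)^k$. Otherwise a separating hyperplane would give numbers $t_i\geq0$, not all zero, such that \eqref{oneG} fails for $G=\sum t_iG_i$ and all $\kappa\in\mathcal K$. Positive currents of bounded mass form a weakly compact set. So there is a current $R$ in the weak closure of ${\mathcal K}$ with $\int(R-\theta)\wedge G\leq0$ for all Gauduchon forms $G$. By Lemma \ref{lamari}, $T=\theta+dd^c\psi\geq R$ for some $\psi$.

In a chart, let $\varrho_r$ be a standard mollifier, and identify $\mu$ with its density, normalized so that $\kappa^n\geq\mu$ reads $\det\kappa\geq\mu$. Concavity gives $\det(\kappa*\varrho_r)^{1/n}\geq\mu^{1/n}*\varrho_r$ for $\kappa\in{\mathcal K}$, and this passes to $R$. Letting $r\to0$, we get $R_{ac}^n\geq\mu$ almost everywhere. Thus $\int_YT_{ac}^n\geq V$.
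\end{proof}

\subsection{The proof of Theorem \ref{main}(b)}
Suppose that $X\notin\CC$. On $W(X)$ consider the symmetric bilinear form
$$Q(x,y)=\alpha^{n-2}\cdot x\cdot y .$$
By assumption $Q(\beta,\beta)>0$. By \S\ref{pfbm}, $Q(\alpha,\alpha)=Q(\alpha,\beta)=0$. Only forms of type $(1,1)$ are involved here, so (S) is not needed (Remark \ref{noCZ}).

\smallskip
{\it Normalization.} Each $\alpha+\delta h$, with $\delta>0$, becomes a Hermitian metric after adding $dd^c$ of a smooth function. By Lemma \ref{hodge}, the form $(\alpha+\delta h)^{n-2}\cdot x\cdot y$ is not positive definite on any $2$-plane. Letting $\delta\to0$, the same holds for $Q$. So $Q$ is negative semidefinite on $\beta^\perp$. As $\alpha$ is an isotropic vector of $\beta^\perp$, it lies in the kernel of $Q$:
\begin{equation}\label{kernel}
\alpha^{n-1}\cdot x=0\quad\text{for all }x\in W(X).
\end{equation}
Choose $s_0>0$ with $s_0h\pm\beta>0$. Since $\alpha$ is nef,
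$$0\leq Q(s_0h+\beta,s_0h-\beta)=s_0^2Q(h,h)-Q(\beta,\beta).$$
Hence $Q(h,h)>0$, and so $h\notin\beta^\perp$. Replacing $\beta$ by $-\beta$ if necessary, we assume that $Q(\beta,h)>0$. Put
$$\beta_s=\beta+sh,\qquad q(s)=Q(\beta_s,\beta_s),\qquad\theta(s)=\alpha+\e\beta_s ,$$
where $\e\in(0,1]$ will be chosen later. Fix $\eta>0$ such that $q$ and $q'=2Q(\beta_s,h)$ are positive on $[-\eta,\infty)$. We shall show that $\theta(-\eta)$ is pseudoeffective. From now on, $C$ is independent of $\e$, of $s\in[-\eta,s_0+1]$, and of the modifications which occur.

\smallskip
{\it A bound for the positive parts.} Let $P=\pi^*\theta(s)-\sigma$ be a Hermitian metric on a modification of $X$, where $\sigma$ represents an effective real divisor $N$. We claim that
\begin{equation}\label{slope}
P^{n-1}\cdot h\leq\frac{n-1}2\,\e\,q'(s)+C\e^2 .
\end{equation}
Let $\lambda=Q(\beta_s,h)/Q(h,h)$. It stays in a compact subset of $(0,\infty)$. Choose a Hermitian metric $A=\alpha+\e\lambda h+dd^c\phi$, and define $a_k$ as in \eqref{KhT}. Expanding $a_0=A^{n-1}\cdot h$, and using \eqref{kernel} and the nefness of $\alpha$, we find
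$$\frac{n-1}2\,\e\,q'(s)\leq a_0\leq\frac{n-1}2\,\e\,q'(s)+C\e^2 .$$
Since $\sigma\cdot A^{n-2}\cdot h=\int_N\pi^*(A^{n-2}\wedge h)\geq0$, we also have
$$a_1\leq\theta(s)\cdot A^{n-2}\cdot h=a_0+\e(\beta_s-\lambda h)\cdot A^{n-2}\cdot h\leq a_0+C\e^2 .$$
The last step uses $Q(\beta_s-\lambda h,h)=0$, which holds by the choice of $\lambda$. Thus $a_1/a_0\leq1+C\e$, and \eqref{KhT} gives \eqref{slope}.

\smallskip
{\it Descent from $s_0$ to $-\eta$.} Let $\vol(s)$ be the supremum of $\int_XT_{ac}^n$ over the positive currents $T=\theta(s)+dd^c\psi$, and put $\vol(s)=0$ if there is none. The form $\theta(s_0)$ is $dd^c$-cohomologous to a Hermitian metric. So, by \eqref{kernel},
\begin{equation}\label{start}
\vol(s_0)\geq\theta(s_0)^n\geq\binom n2\e^2q(s_0)-C\e^3 .
\end{equation}
We claim that, for $-\eta\leq s-\tau<s\leq s_0$,
\begin{equation}\label{step}
\vol(s-\tau)\geq\vol(s)-\binom n2\e^2\tau\,q'(s)-C\e^3\tau .
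\end{equation}
We may assume that the right side is positive. Take $0<V_0<\vol(s)$ and a small $\delta>0$. Lemma \ref{fujita} gives a Hermitian metric $P=\pi^*\theta(s+\delta)-\sigma$ in $W(Y)$ with $P^n>V_0$. Let $B=\e(\tau+\delta)\pi^*h$. By \eqref{slope},
$$P^n-nP^{n-1}\cdot B\geq V_0-n\e(\tau+\delta)\Big(\frac{n-1}2\,\e\,q'(s+\delta)+C\e^2\Big).$$
This is positive when $V_0$ is close enough to $\vol(s)$ and $\delta$ is small. Let $T$ be the current given by Proposition \ref{morse}. Then $\pi_*(T+[N])$ is a positive current of the form $\theta(s-\tau)+dd^c\psi$, and its absolutely continuous part has the same volume as that of $T$. Letting $\delta\to0$ and $V_0\to\vol(s)$ proves \eqref{step}.

Now put $\tau=(s_0+\eta)/r$ for an integer $r\geq1$. Apply \eqref{step} $r$ times, starting from \eqref{start}:
$$\vol(-\eta)\geq\binom n2\e^2\Big(q(s_0)-\tau\sum_{i=0}^{r-1}q'(s_0-i\tau)\Big)-C\e^3 .$$
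As $r\to\infty$, the bracket tends to $q(-\eta)>0$. So $\vol(-\eta)>0$ for small $\e$, and $\alpha+\e\beta-\e\eta h$ is pseudoeffective. Apply Lemma \ref{fujita} to this form with $\delta=\e\eta$. The resulting metric $\pi^*(\alpha+\e\beta)-\sigma$ is closed, which contradicts $X\notin\CC$.

Hence $X\in\CC$, and $X$ is K\"ahler by \cite[Theorem 2.2]{Ch1}. \qed

\end{document}
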